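# Delay-Optimal Online Packet Scheduling in an Energy Harvesting Communication System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a transmitter at which both data and energy arrive at random, and whose rate must be chosen in real time. We determine the minimum mean delay in heavy traffic, where the surplus $\varepsilon$ of the harvested power over the power needed to carry the traffic tends to zero. The answer is one explicit formula. It holds for Markov-modulated arrivals, uniformly over all battery sizes that exceed the stability threshold by a fixed factor, and it is attained by a policy that observes only the data queue and the battery. As the battery grows, the delay falls from order $\varepsilon^{-1}$ to order $\varepsilon^{-1/2}$, and the transition ends at a battery size of order $\varepsilon^{-1}\ln(1/\varepsilon)$. We then consider a second scenario, in which all arrivals are known in advance. An online transmitter whose battery is larger by any factor above $\sqrt6$ has asymptotically at most $2.54\ldots$ times the optimal offline delay. Neither constant can be reduced.

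## I. Introduction

An energy harvesting transmitter manages two queues, one of data and one of energy. Sending faster shortens the data queue. However, rate is a concave function of power, so every fluctuation of the rate wastes energy that later packets may need.

Yang and Ulukus [1] found the schedule with the smallest completion time when all arrivals are known in advance. They identified the real goal as an online rule, driven by the two queue lengths, for random arrivals, and left it open as intractable. We solve this problem in heavy traffic. Our criterion is the mean delay, which is the counterpart of the completion time for traffic that never ends.

References [2], [3] study the online completion time against an adversary, and show that the best competitive ratio is 2. Much less is known about delay. Reference [4] finds the delay-optimal policy for a linear rate function, and proposes heuristics for concave ones. Reference [5] derives closed-form policies from a deterministic continuous-time approximation. Reference [6] shows that the optimal policy need not be monotone, and [7] treats the offline problem. Reference [8] bounds the probabilities of battery discharge and data loss under particular policies, in part by diffusion limits. References [9], [10] give near-optimal online policies for throughput and utility. Under an average power constraint instead of a battery, [11] shows that the delay must grow at least as $\varepsilon^{-1/2}$. To our knowledge, the optimal two-queue delay for a strictly concave rate function had not been determined, even in order, as a function of the battery size.

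In this paper, we find this delay with its exact constant (Theorems 1 and 2). We also find the offline stability threshold and a lower bound on the offline delay that is exact for an infinite battery (Theorem 3). Together, these results quantify what is lost by not knowing the future (Theorem 4).

Our approach separates the state into a slow part and a fast part. The slow part is the difference of the two queues, which the rate cannot affect to first order. The fast part is their minimum, which the rate controls directly. The slow part sets a price for wasted energy, and the price determines how much the fast part is smoothed.

Several ingredients are borrowed. Workload reduction is due to Harrison [12]. The link between quadratic control costs and principal eigenfunctions is classical [13], and our equation for the price is of the type studied in [14]. For a Brownian path in a strip, the causal constant is found in [15] and the noncausal one in [16]. Their ratio is the source of our number 6, and Lemma 6 follows the level-by-level computation of [16].

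## II. Scenario I: Arrivals Revealed During Transmission

At the start of slot $t$, the transmitter holds $Q_t$ bits and energy $E_t\in[0,B]$, where $0<B\le\infty$ and $Q_0=E_0=0$. It spends $p_t\le E_t$ and sends $s_t\le\min\{Q_t,g(p_t)\}$ bits. Then
$$Q_{t+1}=Q_t-s_t+A_t,\qquad E_{t+1}=\min\{B,\,E_t-p_t+H_t\}.$$
We assume that $g$ is $C^2$ and unbounded on $[0,\infty)$, with $g(0)=0$, $g'>0$ and $g''<0$. The Gaussian channel is an example. We write $P=g^{-1}$.

The arrivals satisfy $0\le A_t,H_t\le M$. They are driven by a stationary, irreducible, aperiodic finite Markov chain $J_t$: given the past, the law of $(A_t,H_t,J_{t+1})$ depends only on $J_t$. Data and energy may be correlated. Let $\lambda=\mathbb EA_t$, and choose the unit of energy so that $P'(\lambda)=1$. Put
$$\kappa=P''(\lambda),\qquad \varepsilon=\mathbb EH_t-P(\lambda).$$
Let $\sigma_d^2,\sigma_e^2,\sigma^2$ be the asymptotic variances per slot of $\sum A_t$, $\sum H_t$ and $\sum(A_t-H_t)$.

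An online policy may use the entire past, including $J_0,\dots,J_t$. Our objective is
$$Q_{\rm on}(B)=\inf_{\text{online}}\ \limsup_{n\to\infty}\frac1n\sum_{t<n}\mathbb EQ_t .$$
By Little's law, the mean delay is $Q_{\rm on}/\lambda$. Since energy can be discarded, $Q_{\rm on}$ is nonincreasing in $B$.

We let $\varepsilon\downarrow0$, keeping $g$, $M$ and the law of $(J,A)$ fixed, with $\sigma_d>0$. The battery size and the harvests may depend on $\varepsilon$ arbitrarily, provided that $\sigma_e$ and $\sigma$ stay bounded away from zero. Our statements concern all such sequences of systems, so we may pass to subsequences in the proofs.

Let $-\alpha=-2.33810\ldots$ be the first zero of the Airy function $\mathrm{Ai}$, and define
$$S=\sigma_d^2\sqrt{\frac{2\alpha^3\kappa}{27\,\varepsilon}},\qquad \varepsilon_B=\frac{\pi^2\kappa\sigma_e^4}{2B^2},\qquad T=\frac{\sigma^2e^{-2\varepsilon B/\sigma^2}}{2(\varepsilon-\varepsilon_B)}.\tag{1}$$
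We also write $T_0=\sigma^2/(2\varepsilon)$ and $\beta=B/T_0$. We begin with three lemmas.

**Lemma 1.** *Let $u_t=s_t-\lambda$ and $\varphi(u)=P(\lambda+u)-P(\lambda)-u\ge0$. Let $o_t\ge0$ be the energy that overflows or is spent in excess of $P(s_t)$. Let $\xi_t$ be $A_t-H_t$ minus its mean. Then $D_t=Q_t-E_t$ satisfies*
$$D_{t+1}=D_t+\xi_t-\varepsilon+\varphi(u_t)+o_t.\tag{2}$$
*For finite $B$, the workload $W_t=D_t+B$ satisfies $W_t\ge Q_t\ge W_t-B$.*

**Proof:** Subtract the two recursions, and use $0\le E_t\le B$. ∎

Note that $\varphi(u)\sim\kappa u^2/2$ near zero. Let $\mathbf x=(Q,E)$. Let $\mathbf n_t$ be the centered arrival vector, with asymptotic covariance $\Sigma$. If $o_t=0$, the state moves by $\mathbf b(u_t)+\mathbf n_t$, where $\mathbf b(u)=(-u,\ \varepsilon-u-\varphi(u))$.

**Lemma 2.** *There are uniformly bounded vectors $\mathbf k(j)$ and matrices $K(j)$ with the following property. For $V\in C^3$, put*
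$$V^\sharp(\mathbf x,j)=V(\mathbf x+\mathbf k(j))+\tfrac12\operatorname{tr}\big(K(j)\nabla^2V(\mathbf x+\mathbf k(j))\big).$$
*For bounded $u$, the drift $\Delta=\mathbb E[V^\sharp(\mathbf x+\mathbf b(u)+\mathbf n_t,J_{t+1})\mid J_t=j]-V^\sharp(\mathbf x,j)$ satisfies*
$$\Delta=\nabla V\cdot\mathbf b(u)+\tfrac12\operatorname{tr}(\Sigma\nabla^2V)+O\big((|u|+\varepsilon)\|\nabla^2V\|+\|\nabla^3V\|\big),$$
*where the norms are suprema over a ball of fixed radius about $\mathbf x$.*

**Proof:** Solve the Poisson equation $\mathbf k(j)=\mathbb E[\mathbf n_t+\mathbf k(J_{t+1})\mid J_t=j]$. Then $\mathbf n_t+\mathbf k(J_{t+1})-\mathbf k(J_t)$ is a bounded martingale difference. Its conditional covariance $\Sigma(j)$ has stationary mean $\Sigma$, so we can also solve $K(j)-\mathbb E[K(J_{t+1})\mid J_t=j]=\Sigma(j)-\Sigma$.

Expand $V$ to second order about $\mathbf x+\mathbf k(j)$. The $K$ term replaces $\Sigma(j)$ by $\Sigma$. Moving the base point to $\mathbf x$ adds only errors of the stated size. ∎

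For $\gamma>1$, let $I(\gamma)=\int_0^\infty(r^3-3r+2\gamma)^{-1}dr$, which decreases from $\infty$ to $0$. Define $\Gamma$ and $\Phi$ by
$$\Gamma(t)\,e^{-3I(\Gamma(t))}=t,\qquad \Gamma(0)=1,\qquad \Phi(S,T)=S\,\Gamma(T/S).\tag{3}$$
Then $\Gamma$ is continuous and increasing, and $\Gamma(t)/t$ decreases to $1$. Hence $\Phi$ is increasing in both arguments and homogeneous of degree one.

**Lemma 3.** *Let $S,T>0$, $\gamma=\Phi(S,T)$ and $\mathcal G_S(z)=3(S^2z/4)^{1/3}$. The solution of*
$$z'=\gamma+z-\mathcal G_S(z),\qquad z(0)=0,\tag{4}$$
*satisfies $\gamma-S\le z'\le\gamma+z$ and $z'(x)\ge Te^x$. Moreover, $z'(x)=(1+o(1))Te^x$ if $z(x)/S\to\infty$ or $\gamma/S\to\infty$.*

**Proof:** Put $z=Sr^3/2$ and $N(r)=r^3-3r+2\gamma/S$. Then $z'=SN/2\ge\gamma-S$, and $dx=3r^2dr/N=dN/N+3\,dr/N$. Therefore
$$z'=\gamma\exp\Big(x-3\int_0^r\frac{dr'}{N(r')}\Big)=Te^x\exp\Big(3\int_r^\infty\frac{dr'}{N(r')}\Big),$$
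which gives the claims. ∎

These lemmas suggest the following picture. If wasted energy has price $z/\varepsilon$, the best smoothing of the data costs
$$\alpha\big(\kappa\sigma_d^4z/(2\varepsilon)\big)^{1/3}=\mathcal G_S(z)$$
in backlog plus waste. Equation (4) is then the optimality equation for the price, as a function of $x=W/T_0$. The price starts at zero. It must reach about $T_0$ at $x=\beta$, beyond which the workload necessarily appears as backlog. This forces the average cost $\gamma$ to equal $\Phi(S,T)$. We state the converse formally.

**Theorem 1.** *If $\liminf\varepsilon_B/\varepsilon>1$, then $Q_{\rm on}(B)=\infty$ for small $\varepsilon$. If $\limsup\varepsilon_B/\varepsilon<1$, then $Q_{\rm on}(B)\ge(1-o(1))\,\Phi(S,T)$.*

The proof is given in Appendix A.

We now describe the policy. Fix a small $\delta>0$, and then $\eta\ll\delta$. By *smoothing* we mean convolution with a smooth symmetric probability density supported in $[-\eta,\eta]$. We may shrink $B$ by discarding all energy above a lower level. There are two cases.

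*Case (a): $\varepsilon B\to0$.* Shrink $B$ to at most $(\delta\varepsilon)^{-1/2}$. This changes $\Phi$ by a factor $1+O(\delta)$. Put
$$\chi(D)=D,\quad \ell=B,\quad L=1,\quad \psi(\zeta)=\sin\pi\zeta,\quad c=(1+\eta)\kappa\sigma_e^2 .$$

*Case (b): $\beta\ge\beta_0>0$.* Take $\delta<\beta_0/4$, and shrink $B$ until $T\ge\delta S$. This changes $\Phi$ by a factor of at most $\Gamma(\delta)$.

Let $S_1=(1+\delta)S$. Let $z_1$ and $\gamma$ be given by Lemma 3 for the pair $(S_1,\,e^{4\delta-\beta}T_0)$. Let $\tilde z(x)$ vanish for $x\le\delta$, equal $z_1(x-\delta)$ up to $x=\beta-\delta$, and continue linearly with slope $e^\delta T_0$. Let $z$ be its smoothing. With $x=W/T_0$, put
$$y=\frac{z(x)}\varepsilon,\qquad Y=\frac{z(x)+\eta\gamma}\varepsilon,\qquad \ell^{-3}=\frac{2}{(1+\eta)\kappa\sigma_d^4Y}+\varepsilon^{5/2}.$$
The remaining ingredients are as follows.

- $\chi(D)/T_0$ is the smoothed positive part of $D/T_0$.
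- $c$ is a smooth function of $x$ that increases from $(1+\eta)\kappa\sigma_d^2$ to $(1+\eta)\kappa\max\{\sigma_d^2,\sigma_e^2\}$ on $[\beta-2\eta,\beta-\eta]$, and is constant on either side.
- $\psi>0$ is the first Dirichlet eigenfunction of $-\psi''+\zeta\psi=\alpha_L\psi$ on $[0,L]$. Since $\alpha_L\downarrow\alpha$ as $L\to\infty$, we can choose $L$ with $\alpha_L\le\alpha+\eta$.

In both cases, the transmitter computes
$$Z=Q-\chi(Q-E),\quad r=\ell\,\psi(Z/\ell),\quad q=\frac cr+\frac\Lambda{r^2},\quad f=-q\,\psi'(Z/\ell).$$
In Case (b), $Z$ is a smoothed version of $\min\{Q,E\}$. Fix $\bar u$ such that both $\lambda+\bar u$ and $P(\lambda+\bar u)$ are at least $M+1$. The transmitter sets
$$u=\begin{cases}f/\kappa,&|f|\le f_0,\\ \operatorname{sign}(f)f_0/\kappa,&f_0<|f|\le f_1,\\ -\lambda,&f<-f_1,\\ \bar u,&f>f_1.\end{cases}\tag{5}$$
It spends $P(\lambda+u)$ and sends $\min\{Q,\lambda+u\}$ bits. Initially, it idles until $Z\ge m$. The constants $f_0,f_1,\Lambda,m$ do not depend on $\varepsilon$, and are chosen in Appendix B.

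Thus, when the battery is large and well charged, the rate is approximately
$$\lambda-\frac{\sigma_d^2}{\ell}\,\frac{\mathrm{Ai}'(Q/\ell-\alpha)}{\mathrm{Ai}(Q/\ell-\alpha)}.$$
As the battery drains, $\ell$ grows, and the transmitter accepts a longer queue in order to waste less.

**Theorem 2.** *If $\limsup\varepsilon_B/\varepsilon<1$, then the policy above, with $\delta\to0$ sufficiently slowly, is asymptotically optimal, and*
$$Q_{\rm on}(B)=(1+o(1))\;S\,\Gamma(T/S).$$

The proof is given in Appendix B.

The formula has a transition at
$$B_c=T_0\ln\frac{T_0}{S}=\frac{\sigma^2}{4\varepsilon}\ln\frac1\varepsilon+O(1/\varepsilon).$$
If $\varepsilon(B_c-B)\to\infty$, then $Q_{\rm on}\sim T$. The infinite-battery value $Q_{\rm on}\sim S$ is attained if and only if $\varepsilon(B-B_c)\to\infty$.

## III. Scenario II: Arrivals Known Before Transmission Starts

In this section, the transmitter knows all arrivals in advance, as in [1]. We define
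$$Q_{\rm off}(B)=\limsup_{n\to\infty}\frac1n\,\mathbb E\Big[\min_{\text{schedules}}\sum_{t<n}Q_t\Big]\le Q_{\rm on}(B).$$
For a two-sided standard Brownian motion $\mathsf B$, let $\mathfrak m=\mathbb E\max_t(\mathsf B(t)-t^2/2)$. Its value is $0.99619\ldots$ [17]. Put
$$\rho=\sqrt{\frac{\alpha^3}{2\mathfrak m^3}}=2.542\ldots,\qquad C_*=\mathfrak m(\kappa\sigma_d^4)^{1/3},\qquad T_{\rm off}=\frac{\sigma^2e^{-2\varepsilon B/\sigma^2}}{2(\varepsilon-\varepsilon_B/6)}.$$
We again begin with three lemmas. The first is standard in spirit; see [18].

**Lemma 4.** *Consider a walk with bounded increments driven by $J$. Let its mean increment be $-v$, with $|v|$ small and nonzero, and let its asymptotic variance $\varsigma^2$ be bounded away from zero. There is $\vartheta=2v/\varsigma^2+O(v^2)$ such that:*

*(i) If $v>0$, the stationary walk reflected at zero exceeds $w\ge0$ with probability $(1+O(v))e^{-\vartheta w}$.*

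*(ii) If the walk is clipped to $[0,B]$, the stationary rates $\nu^+,\nu^-$ of clipping at the top and at the bottom satisfy $\nu^--\nu^+=v$ and $\nu^-=e^{\vartheta(B+O(1))}\nu^+$.*

**Proof:** Tilt the transition matrix by $e^{\vartheta\cdot\text{increment}}$. The logarithm of its Perron root is $-v\vartheta+\varsigma^2\vartheta^2/2+O(\vartheta^3)$, and its Perron vector is $h=1+O(\vartheta)$. At the nonzero root of this logarithm, $h(J)e^{\vartheta\cdot\text{walk}}$ is a martingale.

For (i), the stationary level is the maximum of the reversed walk, which has the same root. Apply optional stopping, noting that the overshoot is bounded. For (ii), equate to zero the stationary mean increments of the level and of $h(J)e^{\vartheta\cdot\text{level}}$. ∎

The next lemma concerns the data alone. Let $X_t=Q_t-s_t\ge0$, and consider the block cost
$$\mathcal C_\theta=\theta\sum_{t=0}^{n-1}X_t+\sum_{t=1}^n\varphi(u_t).$$

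**Lemma 5.** *Fix $\eta>0$, and let $\theta$ be small.*

*(i) There are $n=O(\theta^{-2/3})$ and a function $\Xi\ge0$ of the data arrivals in the block such that every schedule has $\mathcal C_\theta\ge\Xi$, and $\mathbb E[\Xi\mid J_0]\ge(1-\eta)nC_*\theta^{2/3}$.*

*(ii) For all sufficiently large $n$, some offline schedule with $X_0=X_n=0$ and $u_t\le\bar u$ has $\mathbb E\,\mathcal C_\theta\le(1+\eta)nC_*\theta^{2/3}$.*

**Proof:** Let $a_t=A_{t-1}-\lambda$, so that $X_t=X_{t-1}+a_t-u_t$. Let $\varphi^*$ be the conjugate of $\varphi$ restricted to $[-\lambda,\bar u]$. Near zero, it agrees with the unrestricted conjugate, and $\varphi^{*\prime}(\pi)\sim\pi/\kappa$.

Take prices $\pi_t$ such that $\pi_t+\theta t$ is nondecreasing. Using $\varphi(u)\ge\pi u-\varphi^*(\pi)$ and summing by parts, we get
$$\theta\sum_{t=1}^{n-1}X_t+\sum_{t=1}^n\varphi(u_t)\ge\mathcal D+\pi_1X_0-\pi_nX_n,\qquad \mathcal D=\sum_{t=1}^n\big(\pi_ta_t-\varphi^*(\pi_t)\big).\tag{6}$$
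Put $\tau_c=\#\{t:\pi_t+\theta t\le c\}$. Writing each term of $\mathcal D$ as the integral of its derivative gives $\mathcal D=\int G_c(\tau_c)\,dc$, where
$$G_c(\tau)=\sum_{t=1}^n\big(\mathbf 1\{t>\tau\}-\mathbf 1\{\theta t>c\}\big)\big(a_t-\varphi^{*\prime}(c-\theta t)\big).$$
For $0\le c\le\theta n$, this is a two-sided walk that vanishes at $\tau=\lfloor c/\theta\rfloor$. Let $N=(\kappa\sigma_d/\theta)^{2/3}$. Scale time by $N$ and space by $\sigma_d\sqrt N=(\kappa\sigma_d^4/\theta)^{1/3}$. By the functional central limit theorem, the walk converges to $\mathsf B(t)-t^2/2$ on bounded intervals.

(i) Take $n=\lceil R^2N\rceil$ with $R$ large. For $0\le c<\theta n$, let $\tau_c$ be the largest maximizer of $G_c$ among those $\tau\in\{0,\dots,n\}$ that lie within $RN$ of $c/\theta$.

For $\tau>\tau'$, the difference $G_c(\tau)-G_c(\tau')$ is nondecreasing in $c$, and so are both ends of the allowed range. Hence $\tau_c$ is nondecreasing. It therefore comes from prices with $\pi_t+\theta t\in[0,\theta n]$ and $|\pi_t|\le\theta(RN+1)=o(1)$.

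These prices satisfy $\pi_1\ge-\theta$ and $\pi_n\le0$. So (6) gives $\mathcal C_\theta\ge\Xi:=\int_0^{\theta n}G_c(\tau_c)\,dc\ge0$. The range is cut by the ends of the block only for a fraction $2/R$ of the values of $c$. Fatou's lemma now gives the bound on $\mathbb E[\Xi\mid J_0]$.

(ii) Apply the minimax theorem, with multipliers for the constraints $X_t\ge0$ and $X_n=0$. It shows that the optimal cost equals $\sup_\pi\mathcal D$, which is at most $\int\max_\tau G_c(\tau)\,dc$.

At distance $k\ge N$ from $c/\theta$, the accumulated negative drift of $G_c$ is at least a constant times $k/\sqrt N$. Azuma's inequality on dyadic ranges of $k$ shows that the scaled maxima are uniformly integrable, and that distant $k$ are negligible. Thus $\mathbb E\max G_c\le(1+o(1))\mathfrak m\sigma_d\sqrt N$ for $0\le c\le\theta n$.

For $c<0$ we have $G_c\le G_0$, and for $c>\theta n$ we have $G_c\le G_{\theta n}$. Also, $G_c\le0$ outside $[-1,\theta n+\varphi'(\bar u)]$. These values of $c$ therefore contribute a term that is bounded in $n$. ∎

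The last lemma concerns the energy alone.

**Lemma 6.** *Fix $\eta>0$, and let $B\asymp\varepsilon^{-1/2}$ with $\varepsilon$ small.*

*(i) There are a block length $n\asymp B^2$ and a function $0\le\Xi'\le CB$ of the harvests in the block such that every schedule has $\sum(\varphi(u_t)+o_t)\ge\Xi'$. Moreover, $\mathbb E[\Xi'\mid J_0]$ is within a factor $1\pm\eta$ of $n\varepsilon_B/6$.*

*(ii) For all sufficiently large $n$, some offline power schedule that starts and ends with $E=M$ has mean rate $\frac1n\mathbb E\sum g(p_t)\ge\lambda+\varepsilon-(1+\eta)\varepsilon_B/6$.*

**Proof:** Let $w_t=E_t+H_t-E_{t+1}\ge p_t$, and let $\hat\varphi(w)=w-P(\lambda)-g(w)+\lambda$. Then $\varphi(u_t)+o_t\ge\hat\varphi(w_t)$. The function $\hat\varphi$ is convex, with minimum $0$ and second derivative $\kappa$ at $P(\lambda)$. Hence
$$\hat\varphi(w)=\int_{P(\lambda)}^\infty\hat\varphi''(c)(w-c)^+dc+\int_0^{P(\lambda)}\hat\varphi''(c)(c-w)^+dc.\tag{7}$$

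Let $F_t$ be the walk with increments $H_t-c$, clipped to $[0,B]$. Let $O_c$ be the total amount clipped during the block, at the top if $c>P(\lambda)$ and at the bottom otherwise. In each slot, $(F_t-E_t)^+$ increases by at most $(w_t-c)^+$ minus the amount clipped at the top. Therefore $\sum(w_t-c)^+\ge O_c-B$ for $c>P(\lambda)$. Symmetrically, $\sum(c-w_t)^+\ge O_c-B$ for $c<P(\lambda)$.

Let $\nu_c$ be the stationary rate corresponding to $O_c$. By coupling, the initial level and chain state affect $\mathbb EO_c$ by only $O(B)$. Lemma 4(ii) gives
$$B\nu_c\to\frac{|v|}{e^{2|v|/\sigma_e^2}-1}\qquad\text{at }c=P(\lambda)+v/B.$$
It also gives an exponentially decaying majorant when $|c-P(\lambda)|$ is below a small constant. Farther away, $\nu_c$ is exponentially small in $B$, by monotonicity in $c$. Thus
$$\int\hat\varphi''(c)\,\nu_c\,dc\sim\frac{2\kappa}{B^2}\int_0^\infty\frac{v\,dv}{e^{2v/\sigma_e^2}-1}=\frac{\varepsilon_B}6.\tag{8}$$

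(i) Take $\Xi'=\int_{|c-P(\lambda)|\le R/B}\hat\varphi''(c)(O_c-B)^+dc$ and $n=\lceil R^2B^2\rceil$, with $R$ large. The boundary terms are $O(R)$, while the main term has order $R^2$.

(ii) Minimize $\sum\hat\varphi(w_t)$ subject to $M\le E_t\le B$ and $w_t\ge0$, and set $p_t=w_t$. This is feasible because $E_{t+1}\ge M\ge H_t$. By the exchange argument of [1], $w$ increases only when $E=M$, and decreases only when $E=B$.

An interior maximal run of slots with $w_t>c$ therefore has $\sum(w_t-c)=\sum(H_t-c)-(B-M)$. This is at most the amount clipped at the top during the run by a walk of width $B-M$. Runs with $w_t<c$ are symmetric, and the runs at the ends of the block add $O(B)$. Since $\int\hat\varphi''\le g'(0)<\infty$, the claim follows from (7) and (8). ∎

**Theorem 3.** *If $\liminf\varepsilon_B/\varepsilon>6$, then $Q_{\rm off}(B)=\infty$ for small $\varepsilon$. If $\limsup\varepsilon_B/\varepsilon<6$, then for small $\varepsilon$,*
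$$(1-o(1))\,(S/\rho+T_{\rm off})\le Q_{\rm off}(B)<\infty.$$
*Moreover, $Q_{\rm off}(\infty)=(1+o(1))S/\rho$.*

The proof is given in Appendix C. We can now compare the two scenarios.

**Theorem 4.** *For every fixed $k>\sqrt6$, uniformly in $B\in(0,\infty]$,*
$$Q_{\rm on}(kB)\le(\rho+o(1))\,Q_{\rm off}(B).$$
*For $k<\sqrt6$, no finite constant can replace $\rho$. For no $k$ can a smaller constant replace $\rho$.*

*With equal batteries and $B\sqrt\varepsilon\to\infty$,*
$$\frac{Q_{\rm on}(B)}{Q_{\rm off}(B)}\le(1+o(1))\frac{\Gamma(t)}{t+1/\rho},\qquad t=T/S.$$
*In particular, this ratio is bounded by a universal constant, and it tends to $1$ if $\varepsilon(B_c-B)\to\infty$.*

The proof is given in Appendix D.

## IV. Numerical Results

The function $\Gamma$ has an elementary parametrization. For $a>2$, put $\gamma=(a^3-3a)/2$ and $b=a/\sqrt{3(a^2-4)}$. Partial fractions give
$$3I(\gamma)=\frac{\frac12\ln(1-3/a^2)+3b\,(\pi/2+\arctan b)}{a^2-1}.$$
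This yields the following values.

| $t=T/S$ | 0 | 0.021 | 0.091 | 0.151 | 1.20 | 4.83 | 19.6 |
|---|---|---|---|---|---|---|---|
| $\Gamma(t)$ | 1 | 1.48 | 1.83 | 2.02 | 4.06 | 9 | 26 |
| $\Gamma(t)/(t+1/\rho)$ | 2.54 | 3.57 | 3.77 | 3.72 | 2.56 | 1.72 | 1.30 |

Numerically, the equal-battery bound in Theorem 4 peaks at about $3.8$.

As an example, take $g(p)=\ln(1+p)$, so that $\kappa=1$. Let the data and energy be independent with $\sigma_d=\sigma_e=1$, and let $\varepsilon=10^{-4}$. The asymptotic formulas place the stability threshold at $B\approx222$ online and $B\approx91$ offline. The transition is at $B_c\approx4.6\times10^4$. With an infinite battery, the backlog is about $97$ online and $38$ offline.

## V. Conclusions

We determined the minimum mean delay of an online energy harvesting transmitter in heavy traffic, and gave a policy based on the two queue lengths that attains it. We also showed that knowledge of the future is worth a factor $\sqrt6$ in battery size and a factor $2.54\ldots$ in delay.

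The results are asymptotic, and assume a static channel and bounded arrivals with known means and variances. The boundary case $\varepsilon_B/\varepsilon\to1$ is not covered by Theorem 2. For finite batteries, we have shown that the offline lower bound is tight only when $B\sqrt\varepsilon\to\infty$ and $\varepsilon(B_c-B)\to\infty$.

## Appendix

We call a positive function of $W$ *slow* if, for $k\le3$, its $k$th derivative is bounded by $C\varepsilon^k$ times the function. Without a subscript, $\mathcal G$ means $\mathcal G_S$.

### A. The Proof of Theorem 1

*A drift inequality.* Let $y$ and $\ell$ be slow on $\mathbb R$, with $y$ bounded, $\inf\ell\to\infty$ and $\varepsilon\sup\ell\to0$. Let $(X,v)$ be either $(Q,\sigma_d^2)$ or $(E,\sigma_e^2)$. Let $\Omega$ be a fixed smooth function whose derivative $w$ has compact support. Put
$$V=\Psi(W)+F,\qquad \Psi'=y,\qquad F=\kappa v\,y\,\Omega(X/\ell).$$
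Then $\nabla^3F=O(y\ell^{-3})$, and
$$\nabla F=\frac{\kappa vy\,w}{\ell}\nabla X+O(\varepsilon y)\nabla W,\qquad \nabla^2F=\frac{\kappa vy\,w'}{\ell^2}\nabla X\nabla X^{\mathsf T}+O(\varepsilon y/\ell).$$

In particular, $\nabla V^\sharp=y\nabla W+O(y/\ell)$ everywhere. Thus the next value of $V^\sharp$ increases with $o_t$. It also increases with $u$ for $u\ge1$, since $\varphi'(u)\ge\varphi'(1)>0$ there. To bound the drift from below, we may therefore assume that $o_t=0$ and $-\lambda\le u\le1$.

On this range, $u^2\le C\varphi(u)$. Lemma 2 gives
$$\Delta\ge\frac{\sigma^2}2y'-\varepsilon y+y\Big[(1-o(1))\varphi(u)-\frac{\kappa vw}{\ell}u+\frac{\kappa v^2w'}{2\ell^2}-o(\ell^{-2})\Big].$$
Minimizing over $u$, we find that every action satisfies
$$\Delta\ge\frac{\sigma^2}2y'-\varepsilon y+\frac{\kappa v^2y}{2\ell^2}\big[(w'-w^2)(X/\ell)-o(1)\big].\tag{9}$$

For fixed $\varepsilon$, we have $V^\sharp\le C(1+Q)$. If a policy has finite cost, then $\mathbb EQ_n$ is bounded along a subsequence. Summing over time shows that $Q_{\rm on}\ge\inf(Q+\Delta)$, where the infimum is over states and actions. When $y$ and $\ell$ are constant, the argument also covers $B=\infty$, with $D$ in place of $W$.

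*Small batteries.* Suppose that $\varepsilon B\to0$ and $B\to\infty$. Take $X=E$ and $\ell=B$. On $[0,1]$, let $w=-\psi'/\psi$, where $\psi(\zeta)=\sin\frac{\pi(\zeta+\eta)}{1+2\eta}$. Then $w'-w^2=\pi^2/(1+2\eta)^2$, and (9) becomes
$$\Delta\ge\frac{\sigma^2}2y'-\varepsilon'y,\qquad \varepsilon'=\varepsilon-(1-5\eta)\varepsilon_B.$$

If $\liminf\varepsilon_B/\varepsilon>1$, enlarge $B$ so that $\varepsilon_B/\varepsilon$ is a constant above $1$. Then $\varepsilon'<0$ for small $\eta$. Taking $y$ to be an arbitrarily large constant gives $Q_{\rm on}=\infty$.

If $\limsup\varepsilon_B/\varepsilon<1$, put $T'=\sigma^2/(2\varepsilon')$. Let $y_0$ be the smoothing of
$$x\mapsto(1-\delta)\big(2\delta+\min\{\max\{x,-\delta\},2/\delta\}\big).$$
Then $y_0'-y_0+x\ge1-4\delta$ for $x\ge0$. Take $y=T'y_0(W/T')/\varepsilon'$. Since $Q\ge W-B$, we obtain $Q_{\rm on}\ge(1-4\delta)T'-B$. Here $B=o(T)$ and $\Phi\sim T$, so the theorem follows in this case.

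*Large batteries.* Take $X=Q$ and $\ell=(\kappa\sigma_d^4y/2)^{1/3}$. Take $y=z(x)/\varepsilon$, where $x=W/T_0$ and $z$ lies between constant multiples of $S$ and $T_0$.

The function $w_0(\zeta)=-\mathrm{Ai}'(\zeta+\eta-\alpha)/\mathrm{Ai}(\zeta+\eta-\alpha)$ is smooth for $\zeta\ge0$. It satisfies $w_0'-w_0^2=\alpha-\eta-\zeta$. As $\zeta\to\infty$, we have $w_0\sim\sqrt\zeta$ and $w_0'\to0$. Multiply $w_0$ by a cutoff that falls from $1$ to $0$ on $[L/2,L]$ with slope $O(1/L)$. For large $L$, the result $w$ satisfies
$$w'-w^2+\min\{\zeta,L\}\ge\alpha-2\eta\qquad(\zeta\ge0).$$
Write $Q=\min\{Q,L\ell\}+(Q-L\ell)^+$. Since $Q\ge D$ and $L\ell=o(T_0)$, inequality (9) gives
$$Q+\Delta\ge z'-z+(1-2\eta)\mathcal G(z)+T_0(x-\beta-\eta)^+.\tag{10}$$

The choice $z\equiv S/2$ gives $Q_{\rm on}\ge(1-3\eta)S$ for every $B$. This settles the case $T/S\to0$.

It remains to consider $\beta$ and $T/S$ bounded below. Then $T\sim T_0e^{-\beta}$. Let $S_1=(1-\delta)S$, and let $z_1$ and $\gamma$ be given by Lemma 3 for $(S_1,\,e^{-4\delta-\beta}T_0)$. We have $\gamma\asymp T$, and $\gamma-S_1$ is at least a constant times $\gamma$.

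Let $\tilde z(x)=z_1(x+\delta)$ on $[-\delta/2,\beta+\delta]$. Extend it by a constant on the left. On the right, extend it linearly with slope $e^{-\delta}T_0$ over a length $N$, and then by a constant.

If $\gamma/S$ is bounded, then $\beta\to\infty$, and so $\tilde z(\beta+\delta)/S\to\infty$. In either case, Lemma 3 shows that the left derivative of $\tilde z$ at $\beta+\delta$ is $(1+o(1))e^{-2\delta}T_0$. This is below the slope of the linear piece. It follows that
$$\tilde z'-\tilde z+\mathcal G_{S_1}(\tilde z)+T_0(x-\beta-\delta)^+\ge\gamma\tag{11}$$
almost everywhere up to the end of the linear piece, for $x>-\delta/2$. Since $\tilde z(\beta+\delta)\le\gamma e^{\beta+2\delta}=O(T_0)$, inequality (11) also holds on the final constant piece when $N$ is a large constant.

The bounds in Lemma 3 show that $\ln\tilde z$ is uniformly Lipschitz. Its smoothing $z$ therefore gives a slow $y$, and $z(x)=(1+O(\eta))\tilde z(x')$ for $|x'-x|\le\eta$. For $\eta\ll\delta$, we get $(1-2\eta)\mathcal G(z(x))\ge\mathcal G_{S_1}(\tilde z(x'))$.

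Smoothing (11) now shows that the right side of (10) is at least $\gamma$ for all $x\ge0$. Finally, $\gamma\ge(1-O(\delta))\Phi(S,T)$. Letting $\delta\to0$ completes the proof. ∎

### B. The Proof of Theorem 2

Throughout, $C_0$ denotes a constant that does not depend on $\eta$.

In Case (a), put $\varepsilon'=\varepsilon-(1+C_0\eta)\varepsilon_B$, which has order $\varepsilon$. Let $y$ be the smoothing, in $x=W/T_0$, of $(W-2\eta T_0)^+/\varepsilon'$. Put $Y=y+\eta T_0/\varepsilon$.

In Case (b), Lemma 3 gives
$$\gamma+\tilde z(\beta-\delta)\ge e^{2\delta}T_0,\qquad \tilde z(\beta-\delta)+\gamma=O(T_0),\tag{12}$$
where the second bound uses $T\ge\delta S$. Hence $0\le\tilde z'\le\gamma+\tilde z$ everywhere.

In both cases, $Y$, $\ell$ and $c$ are slow, $0\le y\le Y$, and $\ell$ lies between a constant times $\varepsilon^{-1/2}$ and $\varepsilon^{-5/6}$. We use the function
$$V=\Psi(W)+F,\qquad \Psi'=y,\qquad F=Y\cdot(-c\ln r+\Lambda/r).$$
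We choose $f_0$ small, then $f_1$ large, and then $\Lambda$ large. Constants $C$ below do not depend on $\Lambda$.

*Feasibility.* Let $d=\min\{Z,L\ell-Z\}$. Then $r\asymp d$, and $|\psi'|$ is bounded below when $d/\ell$ is small. So we may take $m$ to be a small multiple of $\sqrt\Lambda$ such that $|f|>f_1$ whenever $d\le2m$.

The variable $Z$ is nondecreasing in $Q$ and in $E$, and it increases by one when both do. In one slot, $Z$ therefore moves by $O(1)$, while $L\ell$ moves by $O(\varepsilon\ell)=o(1)$. Near the lower boundary, the transmitter idles, and $Z$ cannot decrease. Near the upper boundary, $Z$ decreases by at least $1$. Thus the set $\{d\ge m\}$ is invariant when $m$ is large.

The initial idle period has an exponential tail and ends in this set. In the set, $E\ge Z\ge m$, so the required energy is available.

The actual step can differ from $\mathbf b(u)+\mathbf n_t$ in only two ways.

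- In Case (a), the battery never overflows, but we may have $Q<\lambda+u$. Then $W\le B+O(1)=o(T_0)$.
- In Case (b), we have $Q\ge Z\ge m$, but the battery may overflow. If $D\ge-\eta T_0$, then $E\le L\ell+\eta T_0<B-M$, so no overflow occurs. Overflow therefore requires $Z=Q$ and $W\le L\ell+M=o(T_0)$.

Where $W=o(T_0)$, we have $y=0$, and $Y,\ell,c$ are constant. There $V$ depends only on $Z$, which neither correction changes. So the drift of $V^\sharp$ is the quantity $\Delta$ of Lemma 2.

*The drift.* Put $\mathfrak h=\min\{f^2,|f|\}+\ell^{-2}$. Either $|f|\asymp q$ or $q=O(1/\ell)$. Therefore
$$\min\{q^2,q\}\le C\mathfrak h,\qquad 1/r+|u|\le C\min\{q,1\}.$$
Consequently, $q/r$, $r^{-2}$ and $\varphi(u)$ are at most $C\mathfrak h$. Also, $\varepsilon q+\varepsilon^2\ln(1/\varepsilon)=o(\mathfrak h)$, since $r\le C\ell$ and $\varepsilon\ell\le\varepsilon^{1/6}$.

Using $\chi''=O(\varepsilon)$ and $\chi'''=O(\varepsilon^2)$, we have
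$$\nabla r=\psi'\nabla Z+O(\varepsilon\ell)\nabla W,\quad \nabla^2r=\ell^{-1}\psi''\nabla Z\nabla Z^{\mathsf T}+O(\varepsilon),\quad \nabla^3r=O(\ell^{-2}).$$
Let $q_1=c/r^2+2\Lambda/r^3$, which satisfies $q_1\le\min\{q^2/c,\,2q/r\}$. The chain rule gives
$$\begin{aligned}
\nabla F&=Y\big[f\nabla Z+O\big(\varepsilon\ell q+\varepsilon\ln(1/\varepsilon)\big)\nabla W\big],\\
\nabla^2F&=Y\big[(q_1\psi'^2-q\psi''/\ell)\nabla Z\nabla Z^{\mathsf T}+o(\mathfrak h)\big],\\
(|u|+\varepsilon)\|\nabla^2V\|+\|\nabla^3V\|&\le(C/m+o(1))\,Y\mathfrak h.
\end{aligned}$$

Next, $\nabla W\cdot\mathbf b=\varphi-\varepsilon$ and $\nabla Z\cdot\mathbf b=-u-\chi'\varphi+\chi'\varepsilon$. Put $v=\nabla Z^{\mathsf T}\Sigma\nabla Z$. By convexity, $v\le(1-\chi')\sigma_d^2+\chi'\sigma_e^2$, and so $c\ge(1+\eta)\kappa v$. Using $y\le Y$ in Lemma 2, we obtain
$$\Delta\le\frac{\sigma^2}2y'-\varepsilon y+Y\Big[\mathcal A-\frac{vq\psi''}{2\ell}+\Big(\frac Cm+o(1)\Big)\mathfrak h\Big],$$
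where
$$\mathcal A=\varphi-f(u+\chi'\varphi)+\frac v2q_1\psi'^2.$$

We bound $\mathcal A$ using (5).

- If $|f|\le f_0$, the first two terms sum to at most $-(1-\eta/4)f^2/(2\kappa)$. The last term is at most $f^2/(2\kappa(1+\eta))$. So $\mathcal A\le-\eta f^2/(8\kappa)$.
- If $f_0<|f|\le f_1$, the first two terms sum to at most $-|f|f_0/(8\kappa)$.
- If $|f|>f_1$, they sum to at most $-\frac12|f|\min\{1,P(\lambda)\}$, because $\lambda-\varphi(-\lambda)=P(\lambda)$.

In the last two ranges, the last term of $\mathcal A$ is at most $C|f|/m$. Hence $\mathcal A\le-c_1\min\{f^2,|f|\}$, for some $c_1>0$ independent of large $m$.

Finally, $q\psi''/\ell=(c+\Lambda/r)\,\ell^{-2}\psi''/\psi$, and the part containing $\Lambda$ is $o(\mathfrak h)$. For large $m$, we conclude that
$$\Delta\le\frac{\sigma^2}2y'-\varepsilon y+\frac Y{\ell^2}\Big[\eta-\frac{vc}2\,\frac{\psi''}\psi\Big].\tag{13}$$
For fixed $\varepsilon$, $V^\sharp$ is bounded below on the invariant set. So the cost of the policy is at most $\sup(Q+\Delta)$.

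*Case (a).* The last term of (13) is at most $(1+C_0\eta)\varepsilon_BY$. Since $Q\le W$, $y'\le1/\varepsilon'$ and $\varepsilon'y\ge W-2\eta T_0$, we get
$$Q+\Delta\le\frac{\sigma^2}{2\varepsilon'}+3\eta T_0.$$
This is at most $(1+O(\eta))T$, as required.

*Case (b).* Here $Q=Z+\chi(D)$, and $\sigma^2y'/2-\varepsilon y=z'-z$.

For $x\le\beta-2\eta$, we have $\chi=0$, $v=\sigma_d^2$ and $Y=O(\varepsilon^{-2})$. Hence $1\le Yvc/(2\ell^3)\le1+o(1)$. Since $-\psi''/\psi=\alpha_L-Z/\ell$, the term $Z$ cancels, and
$$Q+\Delta\le z'-z+(1+C_0\eta)\,\mathcal G(z+\eta\gamma).\tag{14}$$

For $x>\beta-2\eta$, we use $Z\le L\ell$ and $Y/\ell^2\le C(Y^{1/3}+\varepsilon^{5/3}Y)$. This gives
$$Q+\Delta\le z'-z+T_0(x-\beta+\eta)^++o(T_0+z).\tag{15}$$

On the other hand, for some $c_\delta>0$ and almost every $x$,
$$\tilde z'-\tilde z+\mathcal G_{S_1}(\tilde z)+T_0(x-\beta+\delta)^++c_\delta(T_0+\tilde z)\mathbf 1\{x>\beta-\delta\}\le\gamma.\tag{16}$$
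For $x<\beta-\delta$, this follows from (4). For $x>\beta-\delta$, it follows from (12), the slope $e^\delta T_0$, and $\mathcal G_{S_1}(\tilde z)=o(T_0+\tilde z)$.

For $|x'-x|\le\eta$, we have $z(x)+\eta\gamma\le\tilde z(x')+C_0\eta(\tilde z(x')+\gamma)$. The function $\mathcal G$ is subadditive, and $S\le\gamma$. So, for $\eta\ll\delta$,
$$(1+C_0\eta)\,\mathcal G(z(x)+\eta\gamma)\le\mathcal G_{S_1}(\tilde z(x'))+\delta\gamma.$$
Smoothing (16) therefore bounds the right sides of both (14) and (15) by $(1+\delta)\gamma$. This is at most $(1+O(\delta))\Phi(S,T)$. Letting $\delta\to0$ and applying Theorem 1 completes the proof. ∎

### C. The Proof of Theorem 3

The function $Q_{\rm off}$ is nonincreasing in $B$. For the claims of finiteness and infiniteness, we may therefore assume that $B\asymp\varepsilon^{-1/2}$.

*Batteries of order $\varepsilon^{-1/2}$.* Suppose that $\limsup\varepsilon_B/\varepsilon<6$. Charge the battery to level $M$, and repeat the schedule of Lemma 6(ii). The mean service rate exceeds $\lambda$. At block boundaries, the backlog is then dominated by a constant plus a reflected walk with bounded increments and negative drift. So $Q_{\rm off}<\infty$.

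For the lower bound, divide time into the blocks of Lemma 6(i). Put $\varepsilon''=\varepsilon-(1-\eta)\varepsilon_B/6$. For block boundaries $s\le t$, Lemma 1 gives
$$W_t\ge\sum_{s\le i<t}(\xi_i-\varepsilon)+\sum_{\text{blocks in }[s,t)}\Xi'.$$
If $\varepsilon''<0$, then $\mathbb EW_t$ grows linearly, and $Q_{\rm off}=\infty$.

Otherwise, consider the last $R\varepsilon^{-2}$ slots before $t$, which contain $O(B^2)$ blocks. Each $\Xi'$ has conditional mean $O(1)$ and is at most $CB$, so its conditional variance is $O(B)$. By Doob's inequality, the partial sums of $\Xi'$ deviate from the sums of their conditional means by $O_P(B^{3/2})=o_P(1/\varepsilon)$.

Maximize over $s$, and apply the functional central limit theorem and Fatou's lemma. Letting $R\to\infty$, we get $\mathbb EW_t\ge(1-o(1))\sigma^2/(2\varepsilon'')$ for large $t$. Within a block, $\mathbb EW$ can fall by only $O(1)$. Since $Q\ge W-B$, and $B+S=o(T_{\rm off})$, the lower bound follows as $\eta\to0$.

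*Batteries with $B\sqrt\varepsilon\to\infty$.* Let $\underline W_t$ be the walk with increments $\xi_t-\varepsilon$, reflected at zero. By Lemma 1, every schedule has $Q_t\ge(\underline W_t-B)^+$. By Lemma 4(i), the limiting mean of this bound is $(1+o(1))T_{\rm off}+o(1)$. This is enough if $\varepsilon B$ is bounded, since then $S=o(T_{\rm off})$.

Now let $\varepsilon B\to\infty$, and put $\theta=(3\varepsilon/C_*)^{3/2}$. Divide time into the blocks of Lemma 5(i), which have length $n=O(1/\varepsilon)$. Call a block *good* if $\underline W\le B-Cn$ at its start, where $C$ bounds the increments. When $B=\infty$, all blocks are good. By Lemma 4(i), a block is good with probability $1-o(1)$. Moreover,
$$Q_t\ge Q_t\mathbf 1\{t\text{ lies in a good block}\}+(\underline W_t-B)^+.\tag{17}$$

Consider a horizon $n_1\to\infty$ and schedules with $\mathbb E\sum Q_t=O(n_1)$. Since $Q$ rises by at most $M$ per slot, $\mathbb EQ_{n_1}=O(\sqrt{n_1})$. By (2), the mean of $\varphi(u_t)$ is then asymptotically at most $\varepsilon$.

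Goodness is determined before the block's arrivals occur. So Lemma 5(i) shows that the first term of (17) has mean at least
$$\frac{(1-2\eta)C_*\theta^{2/3}-\varepsilon}\theta=(1-3\eta)\,\frac{2(C_*/3)^{3/2}}{\sqrt\varepsilon}=(1-3\eta)\frac S\rho.$$
Adding the two terms of (17) proves the lower bound.

*An infinite battery.* Take the schedule of Lemma 5(ii), with a long block. Let $\bar X$ and $\bar\varphi$ be its means per slot. Then $\theta\bar X+\bar\varphi\le(1+o(1))C_*\theta^{2/3}$.

For any fixed $a>0$, Lemma 5(i) applied to sub-blocks gives $a\theta\bar X+\bar\varphi\ge(1-o(1))C_*(a\theta)^{2/3}$. Letting $a$ tend to $1$ from both sides, we find
$$\bar X\sim\tfrac23C_*\theta^{-1/3},\qquad \bar\varphi\sim\tfrac13C_*\theta^{2/3}.$$
Choose $\theta=(3(1-\delta)\varepsilon/C_*)^{3/2}$, and repeat the schedule in every block. Its mean power is $P(\lambda)+\bar\varphi<\mathbb EH_t$. This inequality persists if we pay for an additional small constant rate in every slot.

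The largest cumulative energy deficit of this augmented schedule has an exponential tail. An offline transmitter can therefore idle for an initial period with an exponential tail, and then follow the augmented schedule forever. The additional rate clears the data left from the idle period at a finite expected total cost. Since $Q_t\le X_t+\lambda+\bar u$ from then on, we obtain $Q_{\rm off}(\infty)\le(1+O(\delta))S/\rho$. ∎

### D. The Proof of Theorem 4

We may assume that $\varepsilon_B/\varepsilon$ converges in $[0,\infty]$. If the limit exceeds $6$, then $Q_{\rm off}(B)=\infty$.

If the limit equals $6$, apply Theorem 3 to slightly larger batteries. This gives $\varepsilon Q_{\rm off}(B)\to\infty$. On the other hand, $Q_{\rm on}(kB)=O(1/\varepsilon)$ by Theorem 2, since $k^2>6$.

Suppose that the limit is below $6$. Let $T_k$ be the value of $T$ for the battery $kB$. Since $\varepsilon_{kB}\le\varepsilon_B/6$, we have $T_k\le e^{-(k-1)\beta}T_{\rm off}$ for finite $B$. There are three possibilities.

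- If $T_k/S\to\infty$, then $Q_{\rm on}(kB)\sim T_k\le T_{\rm off}$.
- If $T_k/S\to0$, then $Q_{\rm on}(kB)\sim S$.
- If $T_k\asymp S$, then $\beta\to\infty$, and $Q_{\rm on}(kB)=O(T_k)=o(T_{\rm off})$.

In each case, Theorem 3 gives the stated inequality.

For $B=\infty$, the ratio tends to $\rho$, so $\rho$ cannot be reduced. For $k<\sqrt6$, choose $B$ so that $\varepsilon_B/\varepsilon$ is a constant in $(k^2,6)$. Then $Q_{\rm off}(B)<\infty$, while $Q_{\rm on}(kB)=\infty$.

Finally, if $B\sqrt\varepsilon\to\infty$, then $T_{\rm off}\sim T$. The equal-battery bound follows by dividing the formula of Theorem 2 by the bound of Theorem 3. The function $\Gamma(t)/(t+1/\rho)$ is continuous on $[0,\infty)$ and tends to $1$, so it is bounded. ∎
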